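\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Combinatorial Walrasian Equilibria with More than\\ Half of the Optimal Welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In a combinatorial Walrasian equilibrium the seller packages indivisible items into bundles and prices the bundles, and every buyer receives a set of bundles that maximizes her utility. Feldman, Gravin, and Lucier showed in 2013 that some such equilibrium always attains half of the optimal welfare, and that more than two thirds cannot be guaranteed. We show that one half is not the right answer when buyers are subadditive: any allocation can be converted, with polynomially many demand and value queries, into an exact equilibrium that retains a $1/2+10^{-6}$ fraction of its welfare. To our knowledge no constant above one half was known even for submodular buyers. The proof uses an ascending auction whose reserve prices react to each sale. Either this auction gains directly, or it reveals bundles from which a second auction gains. For arbitrary valuations we obtain a fraction $3/5$ when the winners in the given allocation have equal values. The case of arbitrary valuations and arbitrary values remains open.
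\end{abstract}


\section{Introduction}

Prices are a simple way to allocate goods: each buyer takes what she likes best, and nobody has a reason to complain. When goods are indivisible, however, item prices that clear the market are guaranteed to exist only under strong assumptions such as gross substitutability~\cite{KC82,GS99}. They can fail to exist already for submodular buyers.

Feldman, Gravin, and Lucier~\cite{FGL16} proposed to give the seller two additional powers. The seller may package the items into indivisible bundles before pricing them, and may leave bundles unsold. The requirement on the buyers is not relaxed. Each of them must receive a set of bundles that is exactly optimal for her among all sets of bundles, including those sold to others. Such an outcome is called a \emph{combinatorial Walrasian equilibrium}, or CWE.

A CWE always exists, since all items can be sold as a single bundle, so the issue is how much welfare it can preserve. Feldman et al.\ showed that every allocation can be converted into a CWE with half of its welfare, and gave a market with three items in which no CWE has significantly more than two thirds of the optimum. To our knowledge neither bound has been improved since. The guarantee of one half holds for all monotone valuations, but it is also the best one known for subadditive, fractionally subadditive, and submodular valuations. This leaves the following question:
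\begin{quote}
Can equilibrium cost half of the optimal welfare even when buyers have no complementarities?
\end{quote}

\paragraph{Our contribution}

We show that it cannot. For subadditive buyers, every allocation can be converted into a CWE with a $1/2+10^{-6}$ fraction of its welfare (Theorem~\ref{thm:main}). The conversion is a black-box reduction with polynomially many demand and value queries. It makes no assumption on the number of buyers, the number of items, or the range of values. The constant is small and we have not tried to optimize it. A simple example shows that it cannot be raised above $4/5$.

We also give a short argument for valuations with arbitrary complementarities. If the average value of a winner in the given allocation is at most $\rho$ times the smallest one, then a $1/2+1/(10\rho)$ fraction of the welfare can be retained (Proposition~\ref{pro:balanced}). For equal values the best possible fraction is therefore between $3/5$ and $2/3$. We do not close the gap between $1/2$ and $2/3$ for general markets. Our results do show that markets in which the ratio approaches one half, if there are any, need both complementarities and values of widely different sizes.

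The factor of one half comes from pricing each bundle of the given allocation at half of the value of its intended owner. If the bundle is sold, this half is collected as revenue. If it is not, the owner could still buy it, so the other half is collected as utility. Any change in the price helps in one of these events and hurts in the other.

We exploit the fact that an owner who leaves her bundle unsold must have an alternative. If her bundle is sold while part of the alternative is still available, then that part has two interested buyers, and by subadditivity it yields strictly more than half of its value. We provoke this event by discounting her bundle and putting a slightly larger surcharge on the alternative, and we adjust both after every sale. Buyers can defeat this scheme only by purchasing the bundle and the alternative \emph{in the same step}. In such a purchase the discount and the surcharge cancel. A buyer who prefers it to her own discounted bundle must therefore value it at a premium, and a second auction turns this premium into welfare.

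\paragraph{Related work}

The closest work is that of Feldman et al.~\cite{FGL16}, from which we take the ascending auction with irreversible merges and the accounting by revenue and utility. They also add a common amount to all bundle prices, with the aim of raising revenue; we use such an amount in Proposition~\ref{pro:balanced}. Our implementation of their auction follows the alternating-tree method for assignment markets~\cite{DGS86}. The fact that every part of a set demanded by a subadditive buyer is worth at least its price is standard~\cite{BBM08,Dob07}.

Feldman and Lucier~\cite{FL14} and Dobzinski et al.~\cite{DFTW15} studied the stronger notion in which all bundles must be sold, where a logarithmic loss can be unavoidable. Dughmi et al.~\cite{DEFFL16} extended CWE to buyers with budgets by means of lotteries. Other relaxations of Walrasian equilibrium keep item prices and weaken the optimality requirement instead~\cite{FKL12,BDO18,DHSS25}.

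The same factor of one half arises for prices posted to buyers who arrive one at a time~\cite{FGL15,CEFF16}, and Eden et al.~\cite{EFF19} improved on it for unweighted matching markets. In that setting a buyer keeps what she has bought and need not compare it with what others bought before her. In a CWE she has to make this comparison, and in the course of computing one she may lose her bundle together with all of her utility. Guarantees for posted prices thus do not carry over.


\section{Preliminaries}\label{sec:prelim}

A market consists of a finite set $M$ of items and $n$ buyers. Buyer $i$ has a monotone valuation $v_i\colon 2^M\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$. It is \emph{subadditive} if $v_i(T\cup T')\le v_i(T)+v_i(T')$ for all $T,T'$.

Suppose that $M$ is partitioned into \emph{bundles} with non-negative prices. The \emph{utility} of a buyer for a set of bundles is her value for their union minus the sum of their prices, and she \emph{demands} the sets of maximum utility. A \emph{CWE} consists of a partition, prices, and an assignment of pairwise disjoint sets of bundles to the buyers such that every buyer demands her set. Its \emph{welfare} is the sum of the buyers' values. As in~\cite{FGL16}, a \emph{demand query} specifies a partition and prices and returns a demanded set. We can exclude a bundle from a query, or from the market, by pricing it above $\max_i v_i(M)$.

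Throughout we fix an allocation $(O_1,\dots,O_n)$ of positive welfare, for example an optimal one. Let $w_j=v_j(O_j)$ and $J=\{j: w_j>0\}$. For $j\in J$ we call $O_j$ \emph{lot} $j$ and buyer $j$ its \emph{owner}. Lots are never split, and all items outside the lots are excluded. We therefore view valuations as functions on subsets of $J$, which preserves subadditivity. Buyers outside $J$ remain in the market. We write $w(T)=\sum_{j\in T}w_j$, use the same convention for other weights, and normalize so that $w(J)=1$.

All our equilibria are computed by the following auction. It is essentially that of Feldman et al.~\cite{FGL16}. Since we need to intervene between its steps, we give a proof in Appendix~\ref{app:auction}.

\begin{proposition}\label{pro:auction}
Consider arbitrary monotone valuations and any partition of $J$ into unsold bundles with non-negative prices. There is an auction with at most $3n$ steps, each using $O(n^2)$ demand and value queries, with the following properties.
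\begin{enumerate}
\item A step may raise prices of sold bundles. It then replaces at most one set of bundles by their union, which is sold and is priced at the sum of their prices. No other bundle changes between sold and unsold.
\item After each step the seller may raise the prices of unsold bundles in any way.
\item The final outcome is a CWE in which the sold bundles are held by distinct buyers and all other buyers hold nothing.
\end{enumerate}
\end{proposition}

For a run of the auction we denote by $S$ and $U$ the sets of lots that are sold and unsold at the end, by $u_i\ge0$ the final utility of buyer $i$, and by $W$ the welfare. The \emph{sale price} of an initial bundle is its price at the beginning of the step in which it is first sold. The final price of a sold bundle is at least the sum of the sale prices of the initial bundles it contains, and thus
\begin{equation}\label{eq:account}
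 W\;\ge\;(\text{sum of all sale prices})+\sum_i u_i .
\end{equation}

We apply~\eqref{eq:account} lot by lot. For a lot $j$ that is an initial bundle by itself, define its \emph{contribution} to be its sale price if it is sold, and $w_j$ minus its final price if it is not. In the second case the contribution is a lower bound on $u_j$. A lot priced at $w_j/2$ contributes $w_j/2$ in either case, which gives the bound $W\ge1/2$ of~\cite{FGL16}. Note that the utility of the owner of a \emph{sold} lot is not used in this accounting.


\section{Analysis for Balanced Values}

We begin with markets in which the values $w_j$ are comparable. Here it suffices to add the same amount to all half prices and to count bundles. The proof is given in Appendix~\ref{app:balanced}.

\begin{proposition}\label{pro:balanced}
For arbitrary monotone valuations, one run of the auction yields a CWE with welfare at least
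\[
 \frac12+\frac{|J|}{10}\,\min_{j\in J}w_j .
\]
In particular, the welfare is at least $3/5$ if all $w_j$ are equal.
\end{proposition}

The market that gives the upper bound of $2/3$ in~\cite{FGL16} has an optimal allocation with equal values, so that bound applies here as well.


\section{Analysis for Subadditive Valuations}\label{sec:main}

When values are spread over many scales, counting bundles says little about welfare. Our main result uses subadditivity instead.

\begin{theorem}\label{thm:main}
Assume that valuations are subadditive. Then every allocation can be converted, with polynomially many arithmetic operations and demand and value queries, into a CWE with at least a $1/2+10^{-6}$ fraction of its welfare. In particular, every such market has a CWE with at least this fraction of the optimal welfare.
\end{theorem}

The fraction cannot be raised above $4/5$, as we show in Appendix~\ref{app:example}.

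We prove the theorem by running the auction five times and keeping the best outcome. The runs pass information to each other in the following form. A \emph{system of alternatives} $\cA=(T_x)_{x\in X}$ consists of a set $X\subseteq J$ and pairwise disjoint sets $T_x\subseteq J\setminus X$. It is \emph{$\alpha$-supported} if $v_x(T)\ge\alpha\,w(T)$ for all $x\in X$ and all $T\subseteq T_x$. For $x\in X$ let
\[
 h_x=\max_{T\subseteq T_x}\bigl(v_x(T)-2w(T)\bigr)\ge0
 \qquad\text{and}\qquad
 \pi_x=v_x(T_x)-\frac{w(T_x)}{2}-\frac{w_x}{2}.
\]
We call $h(\cA)=\sum_x h_x$ the \emph{excess} and $\pi(\cA)=\sum_x\pi_x$ the \emph{premium} of the system. The excess is large if much value is concentrated on lots of small weight. The premium measures by how much the buyers prefer their alternatives to their own lots at half prices.

The proof uses three lemmas, which we establish in Sections~\ref{sec:excess} to~\ref{sec:premium}. Each of them needs one run of the auction and polynomially many further operations and queries. The first and the third turn excess and premium into welfare. The second yields either welfare or premium.

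\begin{lemma}\label{lem:excess}
Given a system of alternatives $\cA$, we can compute a CWE with $W\ge\frac12+\frac14h(\cA)$.
\end{lemma}

\begin{lemma}\label{lem:adaptive}
Let $(T_y)_{y\in Y}$ be a $\frac34$-supported system of alternatives, and let
\[
 N=\sum_{y\in Y}\min\{w(T_y),\,w_y/5\}.
\]
We can compute a CWE, a system of alternatives $\cA'=(T'_x)_{x\in X}$, and a number $\Delta$ such that
\[
 W\ge\frac12+\frac{N-2\Delta}{900},\qquad \pi(\cA')\ge\frac{2\Delta}{25},\qquad w(X)\ge5\Delta .
\]
\end{lemma}

\begin{lemma}\label{lem:premium}
Assume that valuations are subadditive. Given a system of alternatives $\cA=(T_x)_{x\in X}$, we can compute a CWE with
\[
 W\ge\frac12+\frac1{2000}\left(\pi(\cA)-\frac{1-w(X)}{400}-h(\cA)\right).
\]
\end{lemma}

Supported systems come from demand queries. If $v$ is subadditive and $D$ maximizes $v(D)-\alpha\,w(D)$ among the subsets of some set, then
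\begin{equation}\label{eq:support}
 v(T)\;\ge\; v(D)-v(D\setminus T)\;\ge\;\alpha\,w(T)\qquad\text{for all }T\subseteq D .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps=10^{-6}$. We compute five equilibria, and assume for contradiction that each has welfare less than $1/2+\eps$.

First run the auction with every lot $j$ priced at $\frac34w_j$, and let $Y$ be the set of unsold lots. By~\eqref{eq:account} the welfare is at least $\frac34(1-w(Y))+\frac14w(Y)$, so
\[
 w(Y)>\tfrac12-2\eps .
\]
Each buyer $y\in Y$ has utility at least $w_y/4>0$. She therefore holds a bundle, and its price is at least three quarters of its weight. Let $T_y$ maximize $v_y(T)-\frac34w(T)$ among the subsets of this bundle. Then
\begin{equation}\label{eq:surplus}
 v_y(T_y)-\tfrac34w(T_y)\ge\tfrac14w_y .
\end{equation}
The sets $T_y$ are pairwise disjoint and consist of sold lots. By~\eqref{eq:support}, $\cA=(T_y)_{y\in Y}$ is thus a $\frac34$-supported system of alternatives.

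Second, apply Lemma~\ref{lem:excess} to $\cA$. This shows that $h(\cA)<4\eps$. Since $v_y(T_y)\le2w(T_y)+h_y$, inequality~\eqref{eq:surplus} gives $w(T_y)\ge\frac15w_y-\frac45h_y$. The quantity $N$ of Lemma~\ref{lem:adaptive} therefore satisfies
\[
 N\ge\tfrac15w(Y)-\tfrac45h(\cA)>\tfrac1{10}-4\eps .
\]

Third, apply Lemma~\ref{lem:adaptive} to $\cA$ to obtain $\cA'=(T'_x)_{x\in X}$ and $\Delta$. Then $N-2\Delta<900\eps$, and thus
\[
 \Delta>\tfrac1{20}-452\eps>0.0495 .
\]

Fourth, apply Lemma~\ref{lem:excess} to $\cA'$, which shows that $h(\cA')<4\eps$. It follows that
\[
 \pi(\cA')-\frac{1-w(X)}{400}-h(\cA')
 \;\ge\;\frac{2\Delta}{25}-\frac{1-5\Delta}{400}-4\eps
 \;=\;0.0925\,\Delta-0.0025-4\eps\;>\;0.002 .
\]

Finally, apply Lemma~\ref{lem:premium} to $\cA'$. The resulting CWE has welfare greater than $1/2+0.002/2000=1/2+\eps$, a contradiction.
\end{proof}


\subsection{Proof of Lemma~\ref{lem:excess}}\label{sec:excess}

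The idea is to give a buyer with positive excess two bundles to fall back on. For each $x$ with $h_x>0$, let $D_x\subseteq T_x$ attain the maximum in the definition of $h_x$, and let $a_x=v_x(D_x)$. Make $D_x$ a single initial bundle with price $a_x/2$, and price lot $x$ at
\[
 q_x=\max\{0,\;w_x/2-a_x/4\}.
\]
Every other lot $j$ is an initial bundle with price $w_j/2$ and contributes $w_j/2$. Run the auction without intervening.

We claim that $u_x$ and the sale prices of lot $x$ and of $D_x$, where these are sold, add up to at least $w_x/2+a_x/4$. Bundle $D_x$ always accounts for $a_x/2$, as a sale price if it is sold and as a lower bound on $u_x$ if it is not. If lot $x$ is sold or $q_x=0$, the total is thus at least $q_x+a_x/2\ge w_x/2+a_x/4$. Otherwise $u_x\ge w_x-q_x=w_x/2+a_x/4$. This proves the claim, and by~\eqref{eq:account},
\[
 W\;\ge\;\frac12+\sum_{x:\,h_x>0}\left(\frac{a_x}{4}-\frac{w(D_x)}{2}\right)\;=\;\frac12+\frac{h(\cA)}{4}.
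\]


\subsection{Proof of Lemma~\ref{lem:adaptive}}\label{sec:adaptive}

We first define the prices, then bound the welfare of the resulting CWE, and finally read off the new system of alternatives.

Let $Z=\bigcup_{y\in Y}T_y$. For $z\in T_y$ define
\[
 \nu_z=w_z\cdot\min\left\{1,\frac{w_y}{5\,w(T_y)}\right\}.
\]
Then $\nu_z\le w_z$, $\nu(T_y)\le w_y/5$, and $\nu(Z)=N$. Let
\[
 \beta_0=\frac{72}{900}=\frac2{25},\qquad \beta_1=\frac{73}{900},\qquad \beta_2=\frac{75}{900}=\frac1{12}.
\]
Each lot is an initial bundle. At the start and after every step, including the last one, the lots in the currently unsold set $V$ are priced as follows:
\begin{align*}
 y\in Y:&\quad w_y/2-\beta_0\,\nu(T_y\cap V),\\
 z\in T_y\text{ with }y\in V:&\quad w_z/2+\beta_1\nu_z,\\
 z\in T_y\text{ with }y\notin V:&\quad w_z/2+\beta_2\nu_z,\\
 j\notin Y\cup Z:&\quad w_j/2 .
\end{align*}
These prices are positive and can only rise as $V$ shrinks, so Proposition~\ref{pro:auction} applies.

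After the run, partition $Z$ into three sets. A lot $z\in T_y$ belongs to
\begin{itemize}
\item $A$ if it is sold in a step at the beginning of which $y$ is unsold,
\item $B$ if $y$ is sold in a step at the end of which $z$ is unsold, and
\item $C$ if neither $y$ nor $z$ is ever sold.
\end{itemize}
Let $A_0\subseteq A$ consist of the lots $z\in T_y$, for any $y$, that are first sold in the same step as $y$. We define
\[
 \Delta=\nu(C)-\nu(B).
\]

To bound the welfare, consider first a lot $y\in Y$. If it is sold, its sale price is
\begin{equation}\label{eq:ysold}
 w_y/2-\beta_0\,\nu\bigl(T_y\cap(A_0\cup B)\bigr).
\end{equation}
If it is unsold, then $T_y\cap U=T_y\cap C$, and its contribution is the right-hand side of
\begin{equation}\label{eq:yunsold}
 u_y\ge w_y/2+\beta_0\,\nu(T_y\cap C).
\end{equation}
The lots in $Y$ thus contribute at least $w(Y)/2+\beta_0(\nu(C)-\nu(A)-\nu(B))$ in total.

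A lot $z\in A$ contributes $w_z/2+\beta_1\nu_z$, and a lot $z\in C$ contributes $w_z/2-\beta_1\nu_z$. A lot $z\in B$ contributes $w_z/2+\beta_2\nu_z$ if it is sold and $w_z/2-\beta_2\nu_z$ if it is not. For the unsold lots of $B$ we can draw on utilities that have not been counted so far. If $y\in Y$ is sold, then $T_y\cap U\subseteq B$, and buyer $y$ could buy this set. Since the system is $\frac34$-supported,
\[
 u_y\;\ge\;\tfrac14w(T_y\cap U)-\beta_2\,\nu(T_y\cap U)\;\ge\;2\beta_2\,\nu(T_y\cap U).
\]
With these utilities added, every $z\in B$ accounts for at least $w_z/2+\beta_2\nu_z$. All remaining lots contribute half of their weight, so by~\eqref{eq:account},
\[
 W-\frac12\;\ge\;(\beta_1-\beta_0)\bigl(\nu(A)-\nu(C)\bigr)+(\beta_2-\beta_0)\,\nu(B)
 \;=\;\frac{\nu(A)+3\nu(B)-\nu(C)}{900}\;=\;\frac{N-2\Delta}{900}.
\]

Now let $X=Y\cap U$. By~\eqref{eq:yunsold} each buyer $x\in X$ has positive utility and thus holds a bundle, which we take as $T'_x$. These bundles are pairwise disjoint and contained in $S$, so $\cA'=(T'_x)_{x\in X}$ is a system of alternatives. Since $C\subseteq\bigcup_{x\in X}T_x$ and $\nu(T_x)\le w_x/5$,
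\[
 w(X)\ge5\,\nu(C)\ge5\Delta .
\]

It remains to bound the premium. Lots that are first sold in the same step are merged in that step and are never separated. If $T'_x$ contains a lot $y\in Y$, it therefore also contains $T_y\cap A_0$. The surcharge $\beta_1\nu(T_y\cap A_0)$ on these lots covers the corresponding part of the discount in~\eqref{eq:ysold}. Only lots in $Y$ are discounted, so the final price $p_x$ of $T'_x$ satisfies
\[
 p_x\;\ge\;\frac{w(T'_x)}{2}-\beta_0\sum_{y\in Y\cap T'_x}\nu(T_y\cap B).
\]
We have $v_x(T'_x)=u_x+p_x$. Using~\eqref{eq:yunsold} and summing over $x\in X$, we conclude that
\[
 \pi(\cA')\;=\;\sum_{x\in X}\left(u_x-\frac{w_x}{2}\right)+\sum_{x\in X}\left(p_x-\frac{w(T'_x)}{2}\right)
 \;\ge\;\beta_0\,\nu(C)-\beta_0\,\nu(B)\;=\;\frac{2\Delta}{25}.
\]


\subsection{Proof of Lemma~\ref{lem:premium}}\label{sec:premium}

We again discount a buyer's own lot and put a surcharge on her alternative, but now by amounts small enough that she keeps a premium. The premium can then disappear only if a noticeable part of the alternative is sold, and in that case we collect the surcharge.

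Let $b=1/1200$, and for $x\in X$ let
\[
 g_x=\frac1{2000}\max\bigl\{0,\;\pi_x-3b\,w(T_x)-h_x\bigr\}.
\]
Since $\sum_x w(T_x)\le1-w(X)$, it suffices to find a CWE with $W\ge\frac12+\sum_xg_x$.

For each $x$ with $g_x>0$, let $D_x$ maximize $v_x(D)-(\frac12+3b)\,w(D)$ among the subsets of $T_x$. Price each lot $z\in D_x$ at $(\frac12+b)\,w_z$, and price lot $x$ at
\[
 q_x=\max\{0,\;w_x/2-b\,w(D_x)+g_x\}.
\]
Price every other lot $j$ at $w_j/2$. Each lot is an initial bundle, and we run the auction without intervening.

Fix $x$ with $g_x>0$, and write $t=w(D_x)$ and $m=w(D_x\cap S)$. The lots in $D_x$ contribute $t/2+b(2m-t)$. Let $\Gamma_x$ be the sum of this amount, of $u_x$, and of $q_x$ if lot $x$ is sold. The sets $D_x\cup\{x\}$ are pairwise disjoint, so by~\eqref{eq:account} we only need to show that
\begin{equation}\label{eq:goal}
 \Gamma_x\ge\frac{w_x+t}{2}+g_x .
\end{equation}

First assume that lot $x$ is sold or that $q_x=0$. Buyer $x$ could buy $D_x\cap U$, so $u_x\ge2b(t-m)$ by~\eqref{eq:support}. Thus $\Gamma_x\ge q_x+t/2+bt$, which implies~\eqref{eq:goal}.

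Next assume that lot $x$ is unsold, $q_x>0$, and $m\ge g_x/b$. Then $u_x\ge w_x-q_x=w_x/2+bt-g_x$, and
\[
 \Gamma_x\;\ge\;\frac{w_x+t}{2}+2bm-g_x\;\ge\;\frac{w_x+t}{2}+g_x .
\]

In the remaining case $m<g_x/b=1200\,g_x$. Comparing $D_x$ with $T_x$ gives
\[
 v_x(D_x)-\bigl(\tfrac12+3b\bigr)t\;\ge\;\frac{w_x}{2}+\pi_x-3b\,w(T_x)\;=\;\frac{w_x}{2}+2000\,g_x+h_x .
\]
By subadditivity and the definition of $h_x$,
\[
 v_x(D_x\cap U)\;\ge\;v_x(D_x)-v_x(D_x\cap S)\;\ge\;v_x(D_x)-2m-h_x .
\]
The set $D_x\cap U$ has price $(\frac12+b)(t-m)$, so
\[
 u_x\;\ge\;\frac{w_x}{2}+2000\,g_x+2bt-\frac32m\;\ge\;\frac{w_x}{2}+200\,g_x+2bt .
\]
Since $\Gamma_x\ge u_x+t/2-bt$, inequality~\eqref{eq:goal} holds in this case as well.


\section{Conclusion and Future Work}

We have shown that bundle prices can support an exact equilibrium with more than half of the optimal welfare, by a constant margin, in every market with subadditive buyers. The same is true for arbitrary buyers if the values in an optimal allocation are within a constant factor of each other. In both cases the equilibrium can be computed efficiently from the allocation.

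The exact constant for subadditive buyers lies between $1/2+10^{-6}$ and $4/5$, and it would be interesting to determine it. The main open question is whether one half can be improved for all monotone valuations. Lemmas~\ref{lem:excess} and~\ref{lem:adaptive} do not use subadditivity. We need it to obtain supported alternatives, and to ensure that selling a small part of an alternative destroys only a small part of its value. With complementarities a single lot of negligible weight can make an alternative worthless, and a different argument seems to be required.


\appendix

\section{Proof of Proposition~\ref{pro:auction}}\label{app:auction}

Each buyer is either \emph{waiting} or \emph{settled}. A waiting buyer holds nothing. A settled buyer holds one bundle or nothing, and demands what she holds. A bundle is sold if it is held. Initially all buyers are waiting. A settled buyer continues to demand what she holds when bundles she does not hold are merged or become more expensive. In particular, the seller may raise the prices of unsold bundles between steps.

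A step picks a waiting buyer $i$ and grows a set $I$ of buyers and a set $\cR$ of sold bundles, starting from $I=\{i\}$ and $\cR=\emptyset$. It maintains two invariants. The bundles in $\cR$ are held by the buyers in $I\setminus\{i\}$, one each. And every $R\in\cR$ has a \emph{parent} in $I$, who joined $I$ before the holder of $R$ and demands $\{R\}$.

For $a\in I$, let $\delta_a\ge0$ be the difference between the maximum utility of $a$ and her maximum utility over sets of bundles disjoint from $\cR$. Choose $a\in I$ with the smallest difference $\delta=\delta_a$, and let $\cT$ be a best set for $a$ that is disjoint from $\cR$. Raise the price of every bundle in $\cR$ by $\delta$.

If $\cR=\emptyset$, then $\delta=0$ and $a=i$ demands $\cT$. Otherwise every buyer in $I$ demanded a single bundle of $\cR$ before the increase. Her utility for that bundle falls by $\delta$, and her utility for any set that meets $\cR$ falls by at least $\delta$. Every other set is unaffected and was worse by at least $\delta$. Hence holders and parents still demand their bundles, and $a$ now demands $\cT$. Settled buyers outside $I$ hold no bundle of $\cR$ and remain settled.

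If $\cT$ consists of a single sold bundle, add this bundle to $\cR$ with parent $a$, add its holder to $I$, and repeat. This can happen at most $n-1$ times.

Otherwise the step ends as follows. The holders of bundles in $\cT$, none of whom is in $I$, give up their bundles and become waiting. The bundles in $\cT$ are replaced by their union, priced at the sum of their prices, and $a$ receives it. If $\cT=\emptyset$, she receives nothing. If $a\ne i$, her former bundle goes to its parent, whose former bundle goes to its parent, and so on until $i$ is reached. Buyer $i$ is now settled, every bundle of $\cR$ is still sold, and every settled buyer demands what she holds.

A step uses $O(n^2)$ queries and has the form stated in Part~1. It makes buyers wait only if $|\cT|\ge2$. In that case it does so for at most $|\cT|\le2(|\cT|-1)$ buyers and reduces the number of bundles by $|\cT|-1$. Since every step settles a waiting buyer, there are at most $n+2|J|\le3n$ steps. When no buyer is waiting, the outcome is a CWE.


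\section{Proof of Proposition~\ref{pro:balanced}}\label{app:balanced}

Let $\mu=\min_{j\in J}w_j$, price each lot $j$ at $w_j/2+3\mu/10<w_j$, and run the auction. Suppose that at the end $n_0$ lots are unsold, $n_1$ lots form a sold bundle by themselves, and $n_2$ lots lie in bundles of two or more lots. The owners of unsold lots have positive utility and therefore hold distinct bundles, so
\[
 n_0\le n_1+n_2/2 .
\]

A lot $j$ of the first kind gives its owner utility at least $w_j/2-3\mu/10$. A lot $j$ of the second kind is still available to its owner, so its final price and $u_j$ add up to at least $w_j\ge w_j/2+\mu/2$. A lot $j$ of the third kind accounts for at least $w_j/2+3\mu/10$ in the final price of its bundle. Welfare is the sum of the utilities and of the final prices of the sold bundles, and thus
\[
 W-\frac12\;\ge\;\frac{\mu}{10}\,(5n_1+3n_2-3n_0)
 \;=\;\frac{\mu}{10}\,\bigl(|J|+4n_1+2n_2-4n_0\bigr)\;\ge\;\frac{\mu\,|J|}{10}.
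\]


\section{An Upper Bound for Subadditive Valuations}\label{app:example}

The following market uses a valuation of the kind that appears in the lower bound of Dobzinski et al.~\cite{DFTW15}. There are three items and three buyers. Buyer~1 values every non-empty set at $1$. Buyer~2 values the set of all items at $2$ and every other non-empty set at $1$. Buyer~3 values every non-empty set at $c$, where $0<c<1/2$. All three valuations are subadditive, and the optimal welfare is $2+c$.

Welfare above $2$ requires that each buyer receives one item. Assume that this happens in a CWE, and let $p_i$ be the price of the item of buyer $i$. Then $p_3\le c$ because buyer~3 has non-negative utility, $p_1\le p_3$ because buyer~1 does not prefer the item of buyer~3, and $p_1+p_3\ge1$ because buyer~2 does not prefer the set of all items. These inequalities contradict $c<1/2$. Every CWE thus has welfare at most $2$, and $2/(2+c)$ tends to $4/5$ as $c$ tends to $1/2$.

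\end{document}
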